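\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\sm}{\setminus}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Large induced subgraphs via minimal separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $t$ and a CMSO formula $\varphi$. Given an $n$-vertex graph $G$ with vertex weights, we look for a heaviest set $X$ that lies in an induced subgraph $G[F]$ of treewidth at most $t$ with $(G[F],X)\models\varphi$. Fomin, Todinca and Villanger solved this problem in time $|\Pi_G|\,n^{t+\cO(1)}$, where $\Pi_G$ is the set of potential maximal cliques. In terms of the set $\Delta_G$ of minimal separators, the best known bound was quadratic. We prove three results.
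\begin{itemize}
\item The problem is solvable in time $|\Delta_G|\,n^{\cO(\nu)}$, where $\nu$ bounds the vertex integrity of an optimal solution. One can always take $\nu=\cO(\sqrt n)$. For \textsc{Maximum Weight Independent Set} the time is $\cO(|\Delta_G|\,n^4)$, and for \textsc{Independent $\cH$-Packing} it is $|\Delta_G|\,n^{\cO(1)}$.
\item Every graph satisfies $|\Pi_G|=\cO(n^9|\Delta_G|^{7/4})$, which lowers the exponent $2$ of Bouchitt\'e and Todinca. Hence the general problem is solvable in time $|\Delta_G|^{7/4}n^{t+\cO(1)}$.
\item Among $(\max,+)$-circuits, the first bound is optimal both in the exponent of $|\Delta_G|$ and in the order of the exponent of $n$. Moreover, \textsc{Maximum Weight Induced Forest} has no such circuits of size $|\Delta_G|^{3/2-\varepsilon}n^{\cO(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

We study how fast optimal induced subgraphs of bounded treewidth can be found when time is measured by the number of minimal separators of the input graph. Our starting point is the meta-theorem of Fomin, Todinca and Villanger~\cite{FTV}, whose running time is proportional to the number of potential maximal cliques.

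\medskip\noindent\textbf{Graph classes.}
The theorem of~\cite{FTV} gives polynomial algorithms on all classes with polynomially many minimal separators, such as weakly chordal and polygon-circle graphs. Later work has reached classes with many separators. Lokshtanov, Vatshelle and Villanger~\cite{LVV} list only potential maximal cliques that are compatible with a solution. Abrishami et al.~\cite{ACPRS} replace them by suitable supersets, called containers, and Chudnovsky et al.~\cite{CMPPR} relax containers further. These methods enlarge the range of the theorem, but they do not improve its dependence on the number of separators in an arbitrary graph.

\medskip\noindent\textbf{Minimal separators and potential maximal cliques.}
Let $\Delta_G$ be the set of minimal separators of $G$, to which we add the empty set, and let $\Pi_G$ be the set of potential maximal cliques. Bouchitt\'e and Todinca~\cite{BT02} proved that $|\Pi_G|$ lies between $\Omega(|\Delta_G|/n)$ and $\cO(n|\Delta_G|^2)$. To our knowledge the exponent $2$ has not been improved since. Berg\'e, Limouzy and Schivre~\cite{BLS} recently showed how to list $\Pi_G$ in time $|\Pi_G|\,n^{\cO(1)}$. So the best known time for the problem of~\cite{FTV} is $|\Pi_G|\,n^{t+\cO(1)}\le|\Delta_G|^2n^{t+\cO(1)}$.

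The two quantities can be far apart. Korhonen~\cite{Kor22} showed that a graph whose edges are covered by $k$ cliques has at most $2^k$ minimal separators and at most $3^k$ potential maximal cliques, and that both orders are attained. For example, the intersection graph of the one- and two-element subsets of a $k$-set has $\cO(k^2)$ vertices and $|\Pi_G|=\Theta(|\Delta_G|^{\log_23})$. An algorithm that lists $\Pi_G$ therefore cannot be linear in $|\Delta_G|$.

\medskip\noindent\textbf{Exact exponential algorithms.}
The theorem of~\cite{FTV} also gives an $\cO(1.7347^n)$ algorithm on all graphs. The recent manuscripts refuting the Exponential Time Hypothesis have led to subexponential algorithms for several of its special cases, including \textsc{Feedback Vertex Set} with integer weights of moderate length; see Hajiaghayi and Mittal~\cite{HM}. Those bounds depend on $n$ alone. We use none of this work, and our lower bounds rest on no hypothesis.

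\medskip\noindent\textbf{Our results.}
Fix an integer $t\ge0$ and a formula $\varphi$ of Counting Monadic Second Order Logic (CMSO) with one free vertex-set variable. For a graph $G=(V,E)$ and weights $w\colon V\to\mathbb R$, the problem is
\begin{equation}\label{eq:problem}
\begin{array}{ll}
\text{maximize} & w(X)\\
\text{subject to} & X\subseteq F\subseteq V,\quad \operatorname{tw}(G[F])\le t,\quad (G[F],X)\models\varphi .
\end{array}
\end{equation}
A pair $(F,X)$ satisfying the constraints is \emph{feasible}. The \emph{vertex integrity} of a graph $H$ is the minimum, over $Z\subseteq V(H)$, of $|Z|$ plus the number of vertices in a largest component of $H-Z$.

Our main result, Theorem~\ref{th:main}, solves~\eqref{eq:problem} in time $|\Delta_G|\,n^{\cO(\nu)}$, where $\nu$ is a given bound on the vertex integrity of some optimal $G[F]$. For bounded $\nu$ this replaces $|\Pi_G|$ by $|\Delta_G|$ in the theorem of~\cite{FTV}. That case includes independent sets, induced matchings and the independent packings of Cameron and Hell~\cite{CH}. With no assumption on the solution, the time is $|\Delta_G|\,n^{\cO(\sqrt n)}$. As in~\cite{LVV,ACPRS}, we choose a decomposition adapted to the solution and describe its separators by supersets. The new point is that a single minimal separator and a single component of the solution suffice to describe each step.

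Our second result, Theorem~\ref{th:count}, is the bound $|\Pi_G|\le4n^9|\Delta_G|^{7/4}$. It gives time $|\Delta_G|^{7/4}n^{t+\cO(1)}$ for every problem of the form~\eqref{eq:problem}, by a better analysis of the known algorithms.

The natural goal is time $|\Delta_G|\,n^{\cO(1)}$ for all $t$ and $\varphi$. Theorem~\ref{th:lower} shows that this is impossible for pure dynamic programming, modelled by $(\max,+)$-circuits~\cite{Jukna,Kor21}. Induced forests already force the exponent $3/2$. The same theorem shows that Theorem~\ref{th:main} is optimal in this model, up to the constant in $\cO(\nu)$. We do not close the gap between $3/2$ and $7/4$.

\section{Preliminaries}

Graphs are finite and simple, and $V=\{1,\dots,n\}$. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. We write $A+v$ and $A-v$ for $A\cup\{v\}$ and $A\sm\{v\}$. A set is \emph{connected} if it is nonempty and induces a connected graph. Two disjoint sets are \emph{anticomplete} if there is no edge between them, and \emph{complete} if all edges between them are present. A \emph{non-edge} of a set is a pair of distinct nonadjacent vertices in it. A set $A$ \emph{links} two vertices if both belong to $N(A)$. Weights are added and compared at unit cost. Constants in running times may depend on $t$ and $\varphi$.

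\subsection{CMSO and terminal graphs}

We refer to~\cite{FTV} for the definitions of treewidth and CMSO. Treewidth at most $t$ is characterized by finitely many excluded minors~\cite{RS}. Hence there is a CMSO formula $\psi$ that holds for $(H,X)$ exactly when $\operatorname{tw}(H)\le t$ and $(H,X)\models\varphi$. It can be tested in linear time~\cite{Bod,Cou}.

A \emph{$b$-terminal graph} consists of a graph, a tuple of $b$ distinct pairwise nonadjacent vertices called terminals, and a set of non-terminal vertices. A \emph{context} consists of a graph, a vertex subset, and a tuple of $b$ distinct vertices. To glue a terminal graph to a context, take the disjoint union, identify the two tuples, and unite the two subsets. Two $b$-terminal graphs are \emph{equivalent} if they give the same truth value of $\psi$ in every context.

\begin{proposition}[\cite{Cou}, see also \cite{Meta}]\label{pr:finite}
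For every $b$, this equivalence has finitely many classes.
\end{proposition}

Gluing two $b$-terminal graphs along their terminals respects equivalence, so the classes form a finite commutative monoid $\bM_b$. For fixed $b$ we regard as constants its multiplication table, one representative of each class, and finitely many contexts that distinguish the classes. The class of a given terminal graph can then be computed in linear time.

\subsection{Minimal separators and potential maximal cliques}

A component $C$ of $G-S$ is \emph{full} if $N(C)=S$, and $S$ is a \emph{minimal separator} if it has two full components. A \emph{block} is a connected set $B$ with $N(B)\in\Delta_G$. It is determined by $N(B)$ and any one of its vertices. The next lemma is standard.

\begin{lemma}\label{le:sep}
Let $A$ and $B$ be anticomplete connected sets, and let $B'$ be the component of $G-N[A]$ containing $B$. Then $B'$ is a block. The set $R=N(B')$ is disjoint from $A\cup B$ and satisfies $N(A)\cap N(B)\subseteq R\subseteq N(A)$. Consequently $|\Delta_{G-Z}|\le|\Delta_G|$ for every $Z\subseteq V$.
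\end{lemma}
\begin{proof}
The inclusions and the disjointness follow from the definition of $B'$. Since $R\subseteq N(A)$, both $B'$ and the component of $G-R$ containing $A$ are full. For the last statement, apply this to two full components of a minimal separator $S$ of $G-Z$. We obtain $R\in\Delta_G$ with $R\sm Z=S$.
\end{proof}

A \emph{potential maximal clique} is a maximal clique of some minimal triangulation of $G$. We use only the following characterization.

\begin{proposition}[\cite{BT01}]\label{pr:pmc}
A nonempty set $\Omega$ belongs to $\Pi_G$ if and only if no component of $G-\Omega$ is full and every non-edge of $\Omega$ is linked by a component of $G-\Omega$.
\end{proposition}

For $\Omega\in\Pi_G$ and $a\in\Omega$, let $Z_a$ be the union of $\{a\}$ and the components of $G-\Omega$ adjacent to $a$. It is connected and $N(Z_a)=\Omega-a$. Two well-known facts follow. Every component $C$ of $G-\Omega$ is a block, by Lemma~\ref{le:sep} applied to $Z_a$ and $C$ with $a\notin N(C)$. Also, no proper subset of $\Omega$ is in $\Pi_G$, because a subset of $\Omega-a$ has a full component containing $Z_a$.

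\begin{proposition}\label{pr:known}
The set $\Delta_G$ can be listed in time $\cO(n^3|\Delta_G|)$~\cite{BBC}. For a connected graph with $m$ edges, $\Pi_G$ can be listed in time $\cO(n^4m|\Pi_G|)$~\cite{BLS}. Given $\Pi_G$, problem~\eqref{eq:problem} is solvable in time $|\Pi_G|\,n^{t+\cO(1)}$~\cite{FTV}.
\end{proposition}

\section{Optimal induced subgraph in time linear in $|\Delta_G|$}

In this section we prove our main result.

\begin{theorem}\label{th:main}
Fix $t$ and $\varphi$. Given $G$, $w$ and an integer $\nu\ge1$, one can find in time $|\Delta_G|\,n^{\cO(\nu)}$ a feasible pair that is at least as heavy as every feasible pair $(F,X)$ in which $G[F]$ has vertex integrity at most $\nu$, provided that such a pair exists.

For fixed $c\ge1$, the same statement holds in time $\cO(|\Delta_G|\,n^{c+3})$ with respect to the feasible pairs in which all components of $G[F]$ have at most $c$ vertices.
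\end{theorem}

\begin{corollary}\label{co:sqrt}
For all fixed $t$ and $\varphi$, problem~\eqref{eq:problem} is solvable in time $|\Delta_G|\,n^{\cO(\sqrt n)}$.
\end{corollary}
\begin{proof}
Let $c=\lceil\sqrt{(t+1)n}\rceil$ and take a rooted tree decomposition of $G[F]$ of width at most $t$. While more than $c$ vertices remain, choose a lowest node whose subtree contains more than $c$ of them. Add its bag to $Z$ and discard all vertices of that subtree. There are at most $n/c$ rounds, so $|Z|\le c$, and every component of $G[F\sm Z]$ has at most $c$ vertices. Apply Theorem~\ref{th:main} with $\nu=2c$.
\end{proof}

The core of the proof is an algorithm for a packing problem. Let $\cH$ be a family of connected sets, called \emph{pieces}. A \emph{packing} is a family of pairwise anticomplete pieces. In a \emph{labelled packing}, each piece $J$ has a label $\mu_J$ from a commutative monoid $\bM$. Its \emph{value} is $\prod_J\mu_J$ and its \emph{weight} is $\sum_Jw(J,\mu_J)$.

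\defproblem{Labelled Independent Packing}{A graph $G$, a family $\cH$ of pieces, a finite commutative monoid $\bM$, and weights $w\colon\cH\times\bM\to\mathbb R\cup\{-\infty\}$.}{For each $\mu\in\bM$, find a heaviest labelled packing of value $\mu$.}

\begin{theorem}\label{th:packing}
This problem is solvable in time $\cO\big(|\Delta_G|\,(|\cH|+n)\,n^3\,|\bM|^2\big)$.
\end{theorem}

\subsection{Notation and data structures}

A \emph{move} is a triple $(U,D,J)$ in which $U$ is connected, $\emptyset\ne D\subseteq U$, and either $J=\emptyset$, or $J$ is a piece inside $U$ and $D=N[J]\cap U$. It puts $J$ in the packing and deletes $D$. Its \emph{children} are the components of $G[U\sm D]$.

For $Y\subseteq V$ and $z\in V$, let $E(Y,z)$ be the union of the components of $G-Y$ that contain a vertex smaller than $z$, and put
\[
W(Y,z)=N(E(Y,z))\cup\{y\in Y: y<z\}.
\]
We build a list $\cL$ of moves. Consider every triple $(R,I,z)$ where $R\in\Delta_G$, the set $I$ is a piece or a single vertex, and $z\in V$. Put $Y=R\cup N[I]$. If $z\notin W(Y,z)$, let $U$ be the component of $G-W(Y,z)$ containing $z$. Add to $\cL$ those of the following triples that are defined and are moves:
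\begin{itemize}
\item $(U,\{z\},\emptyset)$ and $(U,N[I]\cap U,I)$;
\item $(U,N(K)\cap U,\emptyset)$, where $K$ is the component containing $z$ of $G-R$ or of $G-Y$.
\end{itemize}
Thus $|\cL|\le4n|\Delta_G|(|\cH|+n)$.

To analyze the list, fix a packing $\cJ$ with union $F$. A connected set $U$ is \emph{closed} if $N(U)\cap F=\emptyset$. In that case every member of $\cJ$ is contained in $U$ or anticomplete to it. An \emph{outer set} of $U$ is a connected set anticomplete to $U$. The maximal outer sets are the components of $G-N[U]$, which we call \emph{outer components}. An outer set of $U$ is also an outer set of every connected subset of $U$.

\begin{definition}[Good set]
A closed connected set $U$ is \emph{good} if
\begin{enumerate}
\item[(G1)] every non-edge of $N(U)$ is linked by an outer set of $U$ or by a member of $\cJ$;
\item[(G2)] every vertex of $N(U)$ is smaller than $\min U$, or has a neighbor in an outer set of $U$ that contains a vertex smaller than $\min U$.
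\end{enumerate}
\end{definition}

The components of $G$ are good. Condition (G1) will give a cheap superset of $N(U)$, and (G2) will let us remove the excess. These are the next two lemmas.

\begin{lemma}\label{le:container}
Let $\Omega\subseteq V$. Let $\cB$ and $\cJ_0$ be disjoint families of connected subsets of $V\sm\Omega$, such that the members of $\cB\cup\cJ_0$ are pairwise anticomplete. Suppose that $\cB\cup\cJ_0$ links all non-edges of $\Omega$, but $\cB$ alone does not. Then there are $R\in\Delta_G$ and $I\in\cJ_0$ such that $R\cup N[I]$ contains $\Omega$ and is disjoint from every member of $\cB$.
\end{lemma}
\begin{proof}
Take a minimal $\cJ_1\subseteq\cJ_0$ such that $\cB\cup\cJ_1$ links all non-edges, and pick $I\in\cJ_1$. Some non-edge $xy$ is linked by no member of $\cB\cup\cJ_1$ other than $I$. Let $A_x$ be the union of $\{x\}$ and those members of $(\cB\cup\cJ_1)\sm\{I\}$ that are adjacent to $x$. Define $A_y$ in the same way. These two sets are connected and anticomplete.

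A vertex of $\Omega\sm N(I)$ is adjacent to $x$ or is linked to $x$ by a member other than $I$. So it lies in $N(A_x)$, and likewise in $N(A_y)$. Lemma~\ref{le:sep} gives $R\in\Delta_G$ with $\Omega\sm N(I)\subseteq R\subseteq N(A_x)$. Each member of $\cB$ is contained in $A_x$ or anticomplete to it, so it misses $R$. It also misses $N[I]$.
\end{proof}

\begin{lemma}\label{le:decode}
If $U$ is good, $z=\min U$ and $N(U)\subseteq Y\subseteq N[U]$, then $W(Y,z)=N(U)$.
\end{lemma}
\begin{proof}
The components of $G-Y$ are the outer components of $U$ and some subsets of $U$. So $E(Y,z)$ is the union of the outer components that contain a vertex smaller than $z$. The vertices of $Y$ smaller than $z$ are not in $U$. Hence $W(Y,z)\subseteq N(U)$, and the reverse inclusion is (G2).
\end{proof}

\subsection{The algorithm}

We first show that $\cL$ always contains a move that follows the packing $\cJ$.

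\begin{lemma}\label{le:move}
For every good set $U$, the list $\cL$ contains a move $(U,D,J)$ such that $J\in\cJ\cup\{\emptyset\}$, $D\cap F=J$, and all children are good.
\end{lemma}
\begin{proof}
Let $z=\min U$ and $W=N(U)$. In each case below we find $R$ and $I$ such that $Y=R\cup N[I]$ satisfies $W\subseteq Y\subseteq N[U]$. By Lemma~\ref{le:decode}, the triple $(R,I,z)$ then produces the set $U$.

\medskip\noindent\emph{Case 1: there is a closed connected set $K$ with $z\in K\subseteq U$ and $W\not\subseteq N(K)$.}
Choose such a $K$ maximal under inclusion, and put
\[
P=W\sm N(K),\qquad Q=N(K)\cap U,\qquad \Omega=W\cup Q.
\]
The set $P$ is nonempty, so $K\ne U$ and $Q$ is nonempty too. Also $\Omega\cap F=\emptyset$. We use the move $(U,Q,\emptyset)$.

Let $\cB$ consist of $K$ and the outer components of $U$. Let $\cJ_0$ consist of the members of $\cJ$ inside $U\sm K$. All these sets are pairwise anticomplete and disjoint from $\Omega$. We claim that they link every non-edge of $\Omega$. For non-edges of $W$ this follows from (G1), since every member of $\cJ$ belongs to $\cJ_0$ or lies in a member of $\cB$. Non-edges of $N(K)$ are linked by $K$. It remains to consider a non-edge $xy$ with $x\in P$ and $y\in Q$. Add to $K$ the vertex $y$ and all members of $\cJ$ adjacent to $y$. The result is a larger closed connected subset of $U$, so by maximality it is adjacent to $x$. Hence some member of $\cJ$ inside $U$ links $x$ and $y$. It is not inside $K$, because $x\notin N(K)$. This proves the claim.

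Every child has its neighborhood in $\Omega$ and is therefore closed. One child is $K$. For any other child $U'$, the members of $\cB$ are outer sets of $U'$, so the claim gives (G1). Moreover $\min U'>z$. Condition (G2) is inherited from $U$ for the vertices of $W$, and the outer set $K\ni z$ provides it for the vertices of $Q$.

For the child $K$, pick $x\in P$. Let $A$ be the union of $\{x\}$ and the members of $\cB\cup\cJ_0$ adjacent to $x$. This is an outer set of $K$, and $N(K)\subseteq N(A)$ by the claim. By (G2) for $x$, the set $A$ contains a vertex smaller than $z$. So $K$ is good, and $N(K)\in\Delta_G$ by Lemma~\ref{le:sep}.

It remains to find the move in $\cL$. Suppose that $\cB$ alone does not link all non-edges of $\Omega$. Lemma~\ref{le:container} gives $Y=R\cup N[I]$ that contains $\Omega$ and misses $K$ and the outer components. Then $W\subseteq Y\subseteq N[U]$, and $K$ is a component of $G-Y$. Suppose instead that $\cB$ links all non-edges. No member of $\cB$ links a vertex of $P$ to a vertex of $Q$, so $P$ is complete to $Q$. Take $R=N(K)$ and $I=\{y\}$ for any $y\in Q$. Again $W\subseteq Y\subseteq N[U]$, and $K$ is a component of $G-R$.

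\medskip\noindent\emph{Case 2: there is no such $K$, and $z\in F$.}
The member $J\in\cJ$ containing $z$ is a closed connected subset of $U$, so $W\subseteq N(J)$. We use the move $(U,N[J]\cap U,J)$, which is listed for $R=\emptyset$ and $I=J$. The neighborhood of each child lies in $N(J)$, and $J$ is an outer set of that child containing $z$. So all children are good.

\medskip\noindent\emph{Case 3: there is no such $K$, and $z\notin F$.}
We use the move $(U,\{z\},\emptyset)$. Let $\Omega=W+z$, let $\cB$ consist of the outer components of $U$, and let $\cJ_0$ consist of the members of $\cJ$ inside $U$. The vertex $z$ and the members of $\cJ$ adjacent to it form a closed connected subset of $U$. This set is adjacent to all of $W$. Together with (G1), this shows that $\cB\cup\cJ_0$ links every non-edge of $\Omega$. Hence every child is closed and satisfies (G1). It satisfies (G2) because $U$ does and $z$ is smaller than all its vertices.

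If $\cB$ alone links all non-edges of $\Omega$, then $z$ is complete to $W$, and we take $R=\emptyset$ and $I=\{z\}$. Otherwise Lemma~\ref{le:container} provides $R$ and $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:packing}]
Put $w(\emptyset,1)=0$ and $w(\emptyset,\mu)=-\infty$ for $\mu\ne1$. By increasing size of $U$, compute
\begin{equation}\label{eq:alpha}
\alpha(U,\mu)=\max\Big\{w(J,\mu_0)+\sum_{i=1}^p\alpha(U_i,\mu_i)\Big\}.
\end{equation}
The maximum is over all moves $(U,D,J)\in\cL$, with children $U_1,\dots,U_p$, and over all factorizations $\mu=\mu_0\mu_1\cdots\mu_p$. It is $-\infty$ if there is no such choice.

The children of a move are anticomplete to each other and to $J$. So every finite $\alpha(U,\mu)$ is the weight of a labelled packing of value $\mu$ inside $U$. Conversely, fix a labelled packing $\cJ$. For a move as in Lemma~\ref{le:move}, every member of $\cJ$ inside $U$ equals $J$ or lies in a child. By induction, if $U$ is good and the part of $\cJ$ inside $U$ has value $\mu$, then $\alpha(U,\mu)$ is at least the weight of that part. Combining the tables of the components of $G$ gives the optimal weights, and the packings are recovered by backtracking.

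We list $\Delta_G$ by Proposition~\ref{pr:known}. With sets stored as bit vectors in a trie, each move is built and its children are located in time $\cO(n^2)$. Combining the children one at a time evaluates the move in time $\cO(n|\bM|^2)$. The bound on $|\cL|$ gives the running time.
\end{proof}

\subsection{Extension to CMSO}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We enumerate all sequences $T_1,\dots,T_s$ of between $1$ and $2\nu$ tuples, each with at most $2t+2$ distinct vertices. Let $Z$ be the set of vertices that occur in them. We also enumerate all $X_0\subseteq Z$. There are $n^{\cO(\nu)}$ choices in total.

For each choice we solve a packing problem in $G-Z$. The pieces are the connected sets of size at most $\nu$. The monoid is $\bM=\bM_{|T_1|}\times\dots\times\bM_{|T_s|}$, of size $2^{\cO(\nu)}$. Consider a piece $J$, a set $X_J\subseteq J$, and an index $i$ with $N_G(J)\cap Z\subseteq T_i$. They define a terminal graph: take $G[J\cup T_i]$, remove the edges inside $T_i$, and use the terminals $T_i$ and the subset $X_J$. They also define a label, which is the class of this terminal graph in coordinate $i$ and the identity elsewhere. Let $w(J,\mu)$ be the largest $w(X_J)$ over the choices with label $\mu$, or $-\infty$ if there is none.

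A labelled packing of finite weight gives a pair $F=Z\cup\bigcup J$, $X=X_0\cup\bigcup X_J$. Let $(\mu_1,\dots,\mu_s)$ be its value. Replacing the parts glued at $T_1,\dots,T_s$ one at a time shows that $(F,X)$ is feasible exactly when $\psi$ holds after a representative of each $\mu_i$ is glued to $(G[Z],X_0)$ along $T_i$. We test this for every element of $\bM$ and return the heaviest feasible pair found. By Theorem~\ref{th:packing} and Lemma~\ref{le:sep}, the total time is $|\Delta_G|\,n^{\cO(\nu)}$.

Now let $(F,X)$ be feasible. Suppose that $Z_0\subseteq F$ has size at most $\nu$ and that all components of $G[F\sm Z_0]$ have at most $\nu$ vertices. We show that some choice of tuples captures this pair. If $Z_0=\emptyset$, one empty tuple does. Otherwise we use the closure under lowest common ancestors, as in~\cite{FLMS}. In a rooted tree decomposition of $G[F]$ of width at most $t$, mark one node containing each vertex of $Z_0$. Then mark the lowest common ancestors of all pairs of marked nodes. At most $2\nu$ nodes are marked. For each of them form a tuple from its bag and the bag of its nearest marked proper ancestor, if there is one.

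Every component of the unmarked part of the tree is adjacent to at most one marked node above it and at most one below it. Hence each component $J$ of $G[F\sm Z]$ has $N(J)\cap Z$ inside one tuple, and $|J|\le\nu$ because $Z\supseteq Z_0$. With $X_0=X\cap Z$ and $X_J=X\cap J$, these components form a labelled packing that represents $(F,X)$.

For the second statement use only the empty tuple, the monoid $\bM_0$, and the at most $n^c$ pieces of size at most $c$.
\end{proof}

\section{Counting potential maximal cliques}

\begin{theorem}\label{th:count}
Every graph $G$ with $n$ vertices satisfies $|\Pi_G|\le4n^9|\Delta_G|^{7/4}$.
\end{theorem}

The potential maximal cliques of a graph are those of its components. So Theorem~\ref{th:count} and Proposition~\ref{pr:known} give the following.

\begin{corollary}\label{co:74}
For all fixed $t$ and $\varphi$, problem~\eqref{eq:problem} is solvable in time $|\Delta_G|^{7/4}n^{t+\cO(1)}$.
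\end{corollary}

We represent potential maximal cliques by the edges of a bipartite graph on blocks, and show that each $4$-cycle of this graph is determined by three minimal separators. The count resembles an argument of Katz and Tao~\cite{KT} for arithmetic projections. We begin with a lemma that trims a connected set.

\begin{lemma}\label{le:trim}
Let $M$ be connected. Let $\Gamma$ be the graph formed by a nonempty set of non-edges of $N(M)$ and their ends.
\begin{enumerate}
\item[(a)] There are a vertex $\ell\in M$ and a set $K\subseteq M$, connected or empty, such that $L=V(\Gamma)\sm N(K)$ is nonempty and complete to $\{\ell\}\cup(N(K)\cap M)$.
\item[(b)] There are an edge $uv$ of $\Gamma$, vertices $\ell_1,\ell_2\in M$ and sets $M_u,M_v\subseteq M$ with the following properties. The set $M_u+u$ is connected and anticomplete to $\{v\}$, and every $\Gamma$-neighbor of $u$ has a neighbor in $M_u\cup\{\ell_1,\ell_2\}$. The same holds with $u$ and $v$ exchanged.
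\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $K$ maximal among the connected or empty subsets of $M$ with $V(\Gamma)\not\subseteq N(K)$. Then $K\ne M$, so $K+\ell$ is connected for some $\ell\in M\sm K$. By maximality every such vertex is complete to $L$.

For (b), take $K$, $L$ and $\ell_1=\ell$ from (a). If no edge of $\Gamma$ leaves $L$, choose an edge $uv$ inside $L$, and put $M_u=M_v=\emptyset$ and $\ell_2=\ell_1$. Otherwise choose $u\in L$ whose set $T$ of $\Gamma$-neighbors outside $L$ is nonempty. Take $M_u\subseteq M$ maximal such that $M_u+u$ is connected and $T\not\subseteq N(M_u)$. Choose $v\in T\sm N(M_u)$, and choose $\ell_2\in M\sm M_u$ adjacent to $M_u+u$. By maximality $T\subseteq N(M_u)\cup N(\ell_2)$, and we also have $L\subseteq N(\ell_1)$. Finally put $M_v=K$. This works because $v\in N(K)$, $u\notin N(K)$ and $V(\Gamma)\subseteq N(K)\cup N(\ell_1)$.
\end{proof}

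Following~\cite{BT02}, call $\Omega\in\Pi_G$ \emph{active} if some non-edge of $\Omega$ is linked by exactly one component of $G-\Omega$.

\begin{lemma}\label{le:active}
At most $3n^8|\Delta_G|^{7/4}$ potential maximal cliques are active.
\end{lemma}
\begin{proof}
For each active $\Omega$ we fix all the choices made below. Let $C$ be a component of $G-\Omega$ that is the only one to link some non-edge. Let $\Gamma$ be formed by the non-edges of $\Omega$ linked only by $C$. Apply Lemma~\ref{le:trim}(a) to $C$ and $\Gamma$, obtaining $K$, $L$ and $\ell$. For $x\in V(\Gamma)$ put $D_x=Z_x\sm C$. This set is connected and $N(D_x)\subseteq\Omega\cup C$. A vertex of $\Omega-x$ lies in $N(D_x)$ exactly when it is not a $\Gamma$-neighbor of $x$.

Pick $a\in\Omega\sm N(C)$. If $\Omega\subseteq Y\subseteq\Omega\cup C$, then $Z_a$ is the component of $G-(Y-a)$ containing $a$. Therefore
\begin{equation}\label{eq:rec1}
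\text{$\Omega$ can be recovered from $a$ and any set $Y$ with $\Omega\subseteq Y\subseteq\Omega\cup C$.}
\end{equation}

\noindent\emph{First type: no edge of $\Gamma$ leaves $L$.}
Take an edge $xy$ of $\Gamma$ inside $L$. The sets $D_x$ and $D_y$ are anticomplete, and both are adjacent to every vertex of $\Omega\sm L$. Lemma~\ref{le:sep} gives $R\in\Delta_G$ with $\Omega\sm L\subseteq R\subseteq\Omega\cup C$. Now~\eqref{eq:rec1} applies to $R\cup N(\ell)$. So there are at most $n^2|\Delta_G|$ sets of this type.

\medskip
From now on, let $x\in L$ have a $\Gamma$-neighbor outside $L$, and put $D=D_x$. Then $K$ is nonempty and anticomplete to $D$. Pick $v\in K$, and put
\[
P=(\Omega\sm L)\sm N(K),\qquad Q=(\Omega\sm L)\sm N(D),\qquad O=(\Omega\sm L)\sm(P\cup Q).
\]
The set $P$ misses $V(\Gamma)$, so $P\subseteq N(D)$. The set $Q$ consists of the $\Gamma$-neighbors of $x$ outside $L$, so $\emptyset\ne Q\subseteq N(K)$. A non-edge between $P$ and $Q$ is not in $\Gamma$, so it is linked by a component other than $C$. That component is not adjacent to $x$, because $Q$ misses $N(D)$. We claim that
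\begin{equation}\label{eq:rec2}
\text{$\Omega$ can be recovered from $a,x,\ell,v$ and any $Y\supseteq\Omega\sm L$ disjoint from $D\cup K$.}
\end{equation}
Indeed, $N(K)\subseteq(\Omega\sm L)\cup N(x)$, so $K$ is the component of $G-(Y\cup N(x))$ containing $v$. The set $Y'=(Y\cup N(\ell))-x$ contains $\Omega-x$ and misses $D$. So the component $D'$ of $G-Y'$ containing $x$ satisfies $D\subseteq D'\subseteq D\cup C$. It follows that $O\cup P\subseteq N(D')\subseteq\Omega\cup C$. Hence~\eqref{eq:rec1} applies to $N(K)\cup N(D')\cup N(\ell)$.

\medskip\noindent\emph{Second type: $P$ is complete to $Q$.}
Let $S=N(C)\in\Delta_G$ and $q\in Q$. Since $\Omega\sm S\subseteq P$, we have $\Omega\subseteq S\cup N(q)$. The component $C$ is determined by $S$ and $\ell$. Next, $D$ is the component containing $x$ after $(C\cup S\cup N(q))-x$ is deleted. Finally $\Omega=S\cup(N(D)\sm C)$. So $(S,\ell,x,q)$ determines $\Omega$, and there are at most $n^3|\Delta_G|$ sets of this type.

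\medskip\noindent\emph{Third type: there is a non-edge between $P$ and $Q$.}
Let $\cM$ be a minimal family of components of $G-\Omega$, none adjacent to $x$, that links all non-edges between $P$ and $Q$. Its members are anticomplete to $D\cup K$. Pick $M\in\cM$, and let $\Gamma'$ be formed by the non-edges between $P$ and $Q$ that no other member of $\cM$ links. Apply Lemma~\ref{le:trim}(b) to $M$ and $\Gamma'$. We obtain an edge $pq$ with $p\in P$ and $q\in Q$, together with $\ell_1,\ell_2,M_p,M_q$.

Let $A_0$ be the union of $D+p$ and the members of $\cM\sm\{M\}$ adjacent to $p$. Let $B_0$ be the union of $K+q$ and the members of $\cM\sm\{M\}$ adjacent to $q$. These sets are connected and anticomplete. Every vertex of $O\cup P$ has a neighbor in $D\subseteq A_0$, and also one in $B_0$ unless it is a $\Gamma'$-neighbor of $q$. Symmetrically, every vertex of $O\cup Q$ has a neighbor in $K\subseteq B_0$, and also one in $A_0$ unless it is a $\Gamma'$-neighbor of $p$. In particular,
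\begin{equation}\label{eq:both}
(\Omega\sm L)\sm N(M)\subseteq N(A_0)\cap N(B_0).
\end{equation}

Let $A$ be the component of $G-N[B_0\cup M_q]$ containing $A_0$. Then let $B$ be the component of $G-N[A\cup M_p]$ containing $B_0$. Both are well defined by the properties of $M_p$ and $M_q$. They are anticomplete, and they are blocks by Lemma~\ref{le:sep}.

Consider a vertex of $\Omega\sm L$ that is adjacent to neither $\ell_1$ nor $\ell_2$. If it is in $O\cup P$, it has neighbors in both $A_0$ and $B_0\cup M_q$, so it lies in $N(A)$. If it is in $Q$, it has neighbors in both $B_0$ and $A_0\cup M_p$, so it lies in $N(B)$. The set $N(A)\cup N(B)\cup N(\ell_1)\cup N(\ell_2)$ therefore contains $\Omega\sm L$, and it misses $D\cup K$. By~\eqref{eq:rec2}, $\Omega$ is determined by $(A,B)$ and the tuple
\[
\tau=(a,x,\ell,v,p,q,\ell_1,\ell_2).
\]

Fix $\tau$, and let $e$ be the number of sets $\Omega$ of the third type with this tuple. Their pairs $(A,B)$ are $e$ distinct edges of a bipartite graph. One side consists of the blocks containing $p$ and the other of the blocks containing $q$, so each side has at most $|\Delta_G|$ vertices. By two applications of the Cauchy--Schwarz inequality, there are at least $e^4/|\Delta_G|^4$ quadruples $(A,B,A',B')$, repetitions allowed, such that $AB$, $AB'$, $A'B$ and $A'B'$ are all edges.

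For such a quadruple, $A\cup A'$ is connected through $p$ and $B\cup B'$ is connected through $q$. The two unions are anticomplete. Let $R\in\Delta_G$ be given for them by Lemma~\ref{le:sep}. Let $\Omega$ and $M$ belong to the edge $AB$. By~\eqref{eq:both}, the set $R\cup N(M)$ contains $\Omega\sm L$, and it misses $D\cup K$. So by~\eqref{eq:rec2}, the pair $(R,N(M))$ determines $\Omega$, and hence $A$ and $B$. In the same way $(R,N(M'))$ determines $A'$ and $B'$, where $M'$ belongs to the edge $A'B'$.

All of $R$, $N(M)$ and $N(M')$ are in $\Delta_G$. Thus $e^4/|\Delta_G|^4\le|\Delta_G|^3$, that is, $e\le|\Delta_G|^{7/4}$. Summing over the at most $n^8$ tuples and adding the first two types proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
We use the reduction to active sets from~\cite{BT02}. Fix a vertex $v$, and let $\Omega\in\Pi_G$ be inactive. If $v\notin\Omega$, then deleting $v$ affects only one component of $G-\Omega$, so $\Omega\in\Pi_{G-v}$ by Proposition~\ref{pr:pmc}. If $v\in\Omega$, then $\Omega-v$ is empty, or is the neighborhood of a component of $G-\Omega$, or belongs to $\Pi_{G-v}$. The map $\Omega\mapsto\Omega-v$ is injective, since no member of $\Pi_G$ properly contains another. Therefore
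\[
|\Pi_G|\le|\Pi_{G-v}|+|\Delta_G|+3n^8|\Delta_G|^{7/4}.
\]
The theorem follows by induction, as $|\Delta_{G-v}|\le|\Delta_G|$.
\end{proof}

\section{Lower bounds}

A \emph{$(\max,+)$-circuit} has as inputs variables $x_v$ for $v\in V$ and real constants. Its gates compute the maximum or the sum of two values. It \emph{solves} a family $\cF\subseteq2^V$ if it outputs $\max_{F\in\cF}\sum_{v\in F}x_v$ for all nonnegative $x$. For a fixed graph, the algorithm of Theorem~\ref{th:main} is such a circuit. So is the algorithm of~\cite{FTV}, if each weight is added when its vertex ceases to be a terminal.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(a)] For all $\varepsilon>0$ and $c$, there are infinitely many graphs on which every circuit solving the family of independent sets has size greater than $|\Delta_G|^{1-\varepsilon}n^c$.
\item[(b)] For all integers $k,r\ge2$ there is a graph $G$ with $n=\cO(r^2)$ and $|\Delta_G|=\cO(r^{2k})$ that has the following property. Let $\cF$ be a family of induced forests containing all those of vertex integrity at most $4k+2$. Then every circuit solving $\cF$ has size $\Omega(r^{3k})$. The hidden constants depend only on $k$.
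\end{enumerate}
\end{theorem}

For $k>c/\varepsilon$ and large $r$, the size in (b) exceeds $|\Delta_G|^{3/2-\varepsilon}n^c$. It is also $\Omega(|\Delta_G|\,n^{k/2})$, so the factor $n^{\cO(\nu)}$ in Theorem~\ref{th:main} cannot be replaced by $n^{o(\nu)}$ in this model.

We use the exchange method of Jerrum and Snir~\cite{JS}. Part (a) is essentially their argument for matchings, and the exchange step in (b) is the one used for clique and homomorphism polynomials, see~\cite{KPR}. The new ingredient in (b) is a graph with few minimal separators.

Scaling $x$ to infinity shows that all constants may be replaced by $0$. A \emph{parse tree} is obtained by unfolding the circuit and keeping one input of each $\max$ gate and both inputs of each $+$ gate. The output is the maximum, over parse trees, of the sum of their leaves. Subtrees rooted at copies of the same gate can be exchanged between parse trees.

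\begin{lemma}\label{le:parse}
Let a circuit solve $\cF$, and let $\cF'\supseteq\cF$ be closed under subsets. Then the variables at the leaves of a parse tree are distinct and form a member of $\cF'$. Every $F\in\cF$ that is maximal in $\cF'$ arises in this way.
\end{lemma}
\begin{proof}
Let $A$ be the set of variables of a parse tree, and evaluate the circuit at the indicator vector of $A$. The output is at least the number of variable leaves of this tree, and it equals $\max_{F\in\cF}|F\cap A|\le|A|$. So no variable repeats, and $A$ lies in a member of $\cF$. At the indicator vector of $F\in\cF$ the output is $|F|$, so some parse tree has $A\supseteq F$. If $F$ is maximal in $\cF'$, then $A=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(a)]
Fix $d\ge2$ with $d>1/\varepsilon$, and let $r$ be large and even. Let $G$ have vertex set $[r]^d$, two tuples being adjacent if they agree in some coordinate. Its edges are covered by $dr$ cliques, so $|\Delta_G|\le2^{dr}$~\cite{Kor22}. It has $(r!)^{d-1}$ independent sets of size $r$, all maximal.

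For each of them take a parse tree and a lowest node with more than $r/2$ variables below it. This is a $+$ node. It splits the set into the parts below its two children and the rest, of sizes $r_1,r_2,r_0\le r/2$. Suppose that two sets give the same gate and the same sizes. Exchanging either subtree yields an independent set of size $r$, so corresponding parts use the same values in every coordinate. Hence at most $(r_0!\,r_1!\,r_2!)^{d-1}\le((r/2)!)^{2(d-1)}$ sets share a gate and sizes. The circuit thus has at least $\binom r{r/2}^{d-1}/r^2\ge2^{(d-1)r}/(r+1)^{d+1}$ gates, while $n=r^d$.
\end{proof}

\paragraph{The graph for part (b).}
Split $[3k]$ into three groups $I_0,I_1,I_2$ of size $k$, with indices modulo $3$. Each pair $e=\{i,j\}\subseteq[3k]$ has two \emph{ports}, $(e,i)$ and $(e,j)$. The port $(e,i)$ belongs to the group of $i$. List the ports of $I_g$ in the following order:
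\begin{itemize}
\item first those of the pairs between $I_{g-1}$ and $I_g$;
\item then those of the pairs inside $I_g$, with the two ports of each pair consecutive;
\item then those of the pairs between $I_g$ and $I_{g+1}$.
\end{itemize}
Let the pairs between two groups appear in opposite orders in the two lists. Place the three lists one after another on a circle. Then the chords joining the two ports of each pair do not cross.

The vertex set of $G$ is partitioned into cliques, called \emph{cells}.
\begin{itemize}
\item Each $i\in I_g$ has a \emph{wire}, which is a sequence of cells. For each port of $I_g$ in order, the wire has two \emph{guard cells}. If the port is of the form $(e,i)$, it also has a \emph{reading cell} between these two. Each of these cells has $r$ vertices, labelled by $[r]$. Vertices in consecutive cells are adjacent when their labels differ.
\item Each pair $e$ has a \emph{hub}, a cell whose $r^2$ vertices are the maps $h\colon e\to[r]$. It is complete to all guard cells of both ports of $e$. A vertex $h$ is adjacent to the vertices of the reading cell of $(e,i)$ whose label is not $h(i)$.
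\item The \emph{root} is a cell with a single vertex. It is complete to all hubs and all reading cells.
\end{itemize}
There are no other edges. The number $\kappa$ of cells depends only on $k$, and $n\le\kappa r^2$.

\begin{lemma}\label{le:few}
This graph has at most $\kappa3^\kappa r^{2k}$ minimal separators.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be two full components of a minimal separator. No cell meets both. Color a cell $A$ or $B$ if it meets that set. A \emph{conflict} is an $A$-cell and a $B$-cell with an edge between them. These two cells are not complete to each other. So they are consecutive on a wire, or they are a hub and the reading cell of one of its ports $(e,i)$. In either case all vertices of $A\cup B$ in the two cells carry one common label, where a hub vertex $h$ carries $h(i)$.

Let $A^*$ consist of the vertices of $A$-cells that agree with the labels of all conflicts of their cell. Define $B^*$ similarly. Then $A\subseteq A^*$ and $B\subseteq B^*$, and $A^*$ is anticomplete to $B^*$. So $A^*$ misses $N(B)=N(A)$, and $A$ is one of the at most $\kappa$ components of $G[A^*]$. It therefore suffices to prove that there are at most $2k$ conflicts.

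Suppose first that one side, say $A$, contains neither the root nor a hub vertex. Then the $A$-cells form an interval of one wire, which gives at most two conflicts along that wire. A conflict with a hub excludes $A$ from the two guard cells next to the reading cell, so the interval is that single cell. In total there are at most $3\le2k$ conflicts.

Otherwise the root is in neither set, since it is complete to the hubs, and both sets contain hub vertices. Give each port the color of its hub, if it has one. A guard cell cannot have the color opposite to that of its port. Call a maximal interval of equally colored cells on a wire a \emph{run}. Since $A$ and $B$ are connected, each run contains a cell of a port of its own color. A reading cell with the color opposite to its port would be a run by itself, which contradicts this. Hence all conflicts are along wires, and no run meets a port of the opposite color.

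A \emph{change} is a pair of differently colored ports that are consecutive among the colored ports on the circle. A conflict lies between two adjacent runs. The last colored port met by the first run and the first colored port met by the second form a change. Two conflicts on one wire give different changes, since the ports occur in order along the wire. So each change accounts for at most $k$ conflicts.

Finally, draw the chords of the colored hubs, and join consecutive colored ports of equal color along the circle. This drawing has no crossings. The $A$-ports are connected in it, because a path in $A$ passes from hub to hub along runs. The same holds for the $B$-ports. More than two changes would give four ports with alternating colors, and hence two disjoint paths in the disk with alternating ends, which is impossible. So there are at most two changes and at most $2k$ conflicts.
\end{proof}

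\begin{proof}[Proof of Theorem~\ref{th:lower}(b)]
Consider a set with exactly one vertex in each cell. The edges from the root to the hubs and reading cells, and from the hubs to the guard cells, form a spanning tree of it. So the set induces a forest exactly when it spans no other edge. This happens exactly when there is a map $\sigma\colon[3k]\to[r]$ such that wire $i$ uses the label $\sigma(i)$ throughout and each hub $e$ uses the restriction of $\sigma$ to $e$. Call this set $F_\sigma$.

Deleting the root from $F_\sigma$ leaves components with at most $4k+1$ vertices, so $F_\sigma\in\cF$. It is a maximal induced forest, since any further vertex forms a triangle with the chosen vertex of its cell and the parent of that vertex. By Lemma~\ref{le:parse}, $F_\sigma$ has a parse tree.

Choose a lowest node of this tree that has below it the vertices of all $3k-1$ hubs containing some index $i$. This is a $+$ node. It partitions the cells into parts $1$ and $2$, below its two children, and part $0$, the rest. For no index $j$ do all hubs containing $j$ lie in one part. For parts $1$ and $2$ this follows from the choice of the node. For part $0$ it holds because some hub contains both $i$ and $j$.

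Suppose that $\sigma$ and $\sigma'$ give the same gate and the same partition, and let $j\in[3k]$. There is $s\in\{1,2\}$ such that one hub containing $j$ is in part $s$ and another is not. Replace part $s$ of $F_\sigma$ by part $s$ of $F_{\sigma'}$. By Lemma~\ref{le:parse} the result is a forest. It has one vertex in each cell, so it equals some $F_\tau$. The two hubs give $\sigma'(j)=\tau(j)=\sigma(j)$. Hence $\sigma=\sigma'$, and the circuit has at least $r^{3k}/3^\kappa$ gates. Lemma~\ref{le:few} completes the proof.
\end{proof}

\section{Applications}

We collect some consequences for specific problems. None of the algorithms needs a list of separators or a model of the graph as input.

\begin{corollary}
Let $G$ have $n$ vertices and $m$ edges.
\begin{enumerate}
\item \textsc{Maximum Weight Independent Set} is solvable in time $\cO(|\Delta_G|\,n^4)$, and \textsc{Maximum Weight Induced Matching} in time $\cO(|\Delta_G|\,(n+m)\,n^3)$.
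\item For a fixed finite family $\cH$ of connected graphs with at most $c$ vertices, \textsc{Independent $\cH$-Packing} is solvable in time $\cO(|\Delta_G|\,n^{c+3})$.
\item \textsc{Maximum Weight Induced Forest} is solvable in time
\[
\min\big\{|\Delta_G|\,n^{\cO(\sqrt n)},\ |\Delta_G|^{7/4}n^{\cO(1)}\big\}.
\]
So is \textsc{Minimum $\cF$-Deletion}, for every fixed finite family $\cF$ containing a planar graph.
\item Treewidth and minimum fill-in can be computed in time $|\Delta_G|^{7/4}n^{\cO(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Items 1 and 2 are Theorem~\ref{th:packing} with the trivial monoid. The problems in item 3 have the form~\eqref{eq:problem}, as shown in~\cite{FTV}, so Corollaries~\ref{co:sqrt} and~\ref{co:74} apply. Item 4 combines Theorem~\ref{th:count} and Proposition~\ref{pr:known} with the algorithms of~\cite{FKTV}, which take time $|\Pi_G|\,n^{\cO(1)}$ given $\Pi_G$.
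\end{proof}

\noindent\textbf{Graph classes.}
Suppose that the edges of $G$ can be covered by $k$ cliques. Then $|\Delta_G|\le2^k$, so problems whose solutions have bounded vertex integrity are solvable in time $2^kn^{\cO(1)}$, even when no cover is given. The previous bound in this setting was $3^kn^{\cO(1)}$~\cite{Kor22}.

\medskip\noindent\textbf{Arbitrary graphs.}
Every graph has $\cO(n\rho^n)$ minimal separators, where $\rho=(1+\sqrt5)/2$~\cite{FV,GM}. By Corollary~\ref{co:sqrt}, problem~\eqref{eq:problem} is solvable with $\cO(1.6181^n)$ operations for arbitrary real weights, in place of the $\cO(1.7347^n)$ of~\cite{FTV}. For integer weights of moderate length, the algorithms of~\cite{HM} are asymptotically faster on the problems they cover.

\section{Conclusion}

For solutions of bounded vertex integrity, the optimal exponent of $|\Delta_G|$ in pure dynamic programming is $1$. For problem~\eqref{eq:problem} in general it lies between $3/2$ and $7/4$, and we leave its value open. Reaching $3/2$ would require an algorithm that skips some potential maximal cliques, because the exponent in Theorem~\ref{th:count} cannot go below $\log_23$. Is $\log_23$ the right exponent for that theorem?

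The forests in our lower bound have large degrees, and the proof uses this to limit the number of separators. We do not know whether time $|\Delta_G|\,n^{\cO(1)}$ is possible when the solution has bounded degree, as in \textsc{Independent Cycle Packing}. Finally, Theorem~\ref{th:lower} applies only to $(\max,+)$-circuits. It does not exclude faster algebraic algorithms, in particular for unweighted problems.

\end{document}
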